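\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\sE{\mathcal E}
\newcommand\sF{\mathcal F}
\newcommand\sG{\mathcal G}
\newcommand\sO{\mathcal O}
\newcommand\sX{\mathcal X}
\newcommand\sY{\mathcal Y}
\newcommand\fX{\mathfrak X}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\numberwithin{equation}{section}

\title[Even surfaces with $K^2=8$, $p_g=4$ and $q=0$]{The two components of the moduli space of even surfaces with $K^2=8$, $p_g=4$ and $q=0$: a short proof}
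\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese, Liu and Pignatelli proved that the moduli space of even surfaces of general type with $K^2=8$, $p_g=4$ and $q=0$ has two irreducible components, both of dimension $35$, which meet along an irreducible subset of dimension $34$.

We give a short proof of this theorem, with no syzygies and no computation of obstructions. The half-canonical pencil provides a twisted $1$-form which survives in every deformation, and this forces every component to have dimension at least $35$. Apart from a set of dimension at most $34$, the surfaces are Oliverio's complete intersections or hypersurfaces of degree $15$ in $\PP(1,2,3,5)$. A second twisted $1$-form on these hypersurfaces tells where the two components meet.
\end{abstract}
\maketitle

\section{Introduction}

Surfaces of general type with $p_g=4$ have served since Noether and Enriques as a testing ground for classification. Those with $K^2\le 7$ are known by the work of Horikawa and Bauer (see \cite{Ho1,Ho3,B}). For $K^2=8$ there are partial results, such as Ciliberto's constructions \cite{Ci} and the classification by Bauer and Pignatelli of the regular surfaces with a canonical involution \cite{BP}.

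A surface is \emph{even} if its canonical bundle is the square of a line bundle. The study of even surfaces with $K^2=8$, $p_g=4$, $q=0$ was begun by Oliverio \cite{O}. He showed that those with base point free canonical system are complete intersections of two sextics in $\PP(1,1,2,3,3)$. The whole Gieseker moduli space $M^{ev}_{8,4,0}$ of even surfaces with these invariants was then determined by Catanese, Liu and Pignatelli.

\begin{theorem}[\cite{CLP}]\label{main}
The space $M^{ev}_{8,4,0}$ has exactly two irreducible components $M_\sF$ and $M_\sE$, both of dimension $35$. The canonical system is base point free for a general surface in $M_\sF$, and has a base point for every surface in $M_\sE$. The intersection $M_\sF\cap M_\sE$ is irreducible of dimension $34$.
\end{theorem}

The proof in \cite{CLP}, the only published one that we know, works with a ring of codimension four having nine relations and sixteen syzygies. It constructs two families by means of two Pfaffian formats, computes the first order deformations of a cone and their second order obstructions, and excludes higher obstructions by local algebra.

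The proof given here uses three observations instead.
\begin{enumerate}
\item If $|K|$ has a base point, the half-canonical ring has a relation of degree $4$ of the form $xw=y^2-ctz$. If $c=0$, then $x$ is a square and the surface is a hypersurface $X_{15}\subset\PP(1,2,3,5)$. If $c\ne0$, the relation defines a factorial ring, and the surface has at most $34$ moduli.
\item Every component has dimension at least $35$, one more than the classical bound $10\chi-2K^2$. So the surfaces with $c\neq0$ need be neither constructed nor deformed.
\item The tangent space to the deformations of $X_{15}$ has dimension $35$, unless one coefficient of the equation vanishes, in which case it has dimension $36$. A single example then determines the intersection of the components.
\end{enumerate}

Several ingredients are not new. The statements of Section \ref{oliverio} are due to Oliverio. The use of Reid's hyperplane section method \cite{Re} for this problem, and Lemma \ref{curve}, come from \cite{CLP}. The hypersurfaces $X_{15}$ are the extrasymmetric family of \cite{CLP}, which lies on a cone over a weighted Veronese surface: this cone is $\PP(1,2,3,5)$. Our constants $a$ and $c$ correspond to the parameters $a_5$ and $c_1$ of that paper. The idea that only curvilinear obstructions matter for dimension estimates is due to Ran and Kawamata \cite{Ran,Ka} (see also \cite{FM}), and our $1$-form plays the role of a cosection in the sense of \cite{KL}. We reprove all that we need from \cite{O} and \cite{CLP}. We do not recover the further result of \cite{CLP} on the equations of the deformation space of the cone.

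\section{Preliminaries}

\subsection{Notation}
We work over $\CC$ and write $M=M^{ev}_{8,4,0}$. Throughout, $S$ is a minimal surface of general type with $K_S^2=8$, $p_g=4$, $q=0$, and $L$ is a line bundle with $2L=K_S$. Thus $L^2=2$, and all self-intersection numbers on $S$ are even. The canonical model $X$ has rational double points, and $L$ descends to an ample line bundle on $X$ whose multiples have the same cohomology as on $S$. We set $R(X,D)=\bigoplus_{k\geq0}H^0(X,kD)$ for a Weil divisor $D$, and $R=R(X,L)$.

For a weighted projective space $\PP$, we denote by $\Aut\PP$ the group of graded automorphisms of its coordinate ring, modulo $\CC^*$. Counting monomials gives
\[
\dim\Aut\PP(1,1,2,3,3)=23,\qquad \dim\Aut\PP(1,2,3,5)=11.
\]
Suppose that $Y\subset\PP$ is birational to a surface of general type, and that all its equations have degree larger than the weights. Then its stabilizer in $\Aut\PP$ acts faithfully on $Y$, and so is finite. This applies in all the parameter counts below.

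\subsection{Deformations of canonical models}
We recall some standard facts (see \cite{Ca2}). Canonical models form a Deligne--Mumford stack. So $X$ is the fibre over a point $0$ of a family $\pi\colon\sX\to B$, with $B$ affine and \'etale over the stack. The germ $(B,0)$ is the Kuranishi space of $X$, and the moduli space is locally its quotient by the finite group $\Aut X$. In any family, the square roots of the canonical bundles of the fibres form a finite \'etale cover of the base. Hence $M$ is open and closed in the moduli space, and we may assume that $L$ extends to a square root of $\omega_{\sX/B}$.

By $\Omega_X$ we always mean the sheaf of K\"ahler differentials. Put
\[
m(X)=h^0(X,\Omega_X\otimes\omega_X).
\]
By Serre duality, $\Ext^i(\Omega_X,\sO_X)$ is dual to $H^{2-i}(\Omega_X\otimes\omega_X)$. It vanishes for $i=0$, and for $i=1$ it is the tangent space $T_0B$. By Burns and Wahl \cite{BW},
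\[
\sum_i(-1)^i\dim\Ext^i(\Omega_X,\sO_X)=\chi(T_S)=2K_S^2-10\chi(\sO_S)=-34.
\]
Therefore
\begin{equation}\label{tangent}
\dim T_0B=h^1(\Omega_X\otimes\omega_X)=34+m(X).
\end{equation}

\section{Oliverio's surfaces}\label{oliverio}

The three results of this section are taken from \cite{O}. Short proofs are included to keep the paper self-contained.

\begin{lemma}\label{hilbert}
We have $h^0(L)=2$, and $h^1(kL)=0$ for all $k\in\ZZ$. The ring $R$ is Gorenstein, with Hilbert series $(1+s^3)^2/\bigl((1-s)^2(1-s^2)\bigr)$.
\end{lemma}
\begin{proof}
Riemann--Roch gives $2h^0(L)-h^1(L)=4$, while $4=h^0(2L)\ge 2h^0(L)-1$. So $h^0(L)=2$ and $h^1(L)=0$. For $k\neq1$ use $q=0$, Mumford's vanishing theorem and duality. It follows that $R$ is Cohen--Macaulay with canonical module $R(2)$. Finally $h^0(kL)=k^2-2k+5$ for $k\geq3$, which gives the series.
\end{proof}

In particular, the sections of $kL$ extend to small deformations of $X$. So the surfaces with base point free canonical system form an open set $M^0_\sF\subset M$. Let $M_\sF$ be its closure.

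\begin{proposition}\label{free}
The set $M_\sF^0$ is irreducible of dimension $35$.
\end{proposition}
\begin{proof}
Let $x_1,x_2$ be a basis of $R_1$, and let $y\in R_2$ be independent of their products. If $|K_S|$ is free, then $x_1,x_2,y$ have no common zero and form a regular sequence. The quotient ring is Gorenstein with Hilbert series $1+2s^3+s^6$, so it is $\CC[z_1,z_2]/(z_1^2,z_2^2)$. Thus $X$ is a complete intersection of two sextics in $\PP(1,1,2,3,3)$. It avoids the singular locus of this space, because $|kL|$ is free for all large $k$.

Conversely, by Bertini's theorem and adjunction, the pencils of sextics which give such a surface form a nonempty open set in the Grassmannian of planes in $\CC^{31}$. As $X$ has finitely many half-canonical bundles, $\dim M^0_\sF=58-23=35$.
\end{proof}

\begin{lemma}\label{smooth}
If $|K_S|$ has a base point, then a general $C\in|L|$ is a smooth connected curve of genus $4$.
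\end{lemma}
\begin{proof}
It suffices to show that $|L|$ has no fixed part. Indeed, a base point singular on all members would then force $L^2\geq4$, and $C$ is connected because $h^1(-L)=0$.

Suppose that $|L|=|\Phi|+Z$ with fixed part $Z\ne0$. Then $1\le L\Phi\le2$. If $\Phi^2\ge2$, the index theorem gives $Z=0$. So $\Phi^2=0$, and $|\Phi|$ is a fibration over $\PP^1$ in curves of genus $1+L\Phi\in\{2,3\}$.

In genus $2$ there are no multiple fibres. So for every decomposition $\Phi_1+\Phi_2$ of a fibre, the even number $\Phi_1\Phi_2=-\Phi_1^2$ is positive: all fibres are $2$-connected. But a relatively minimal genus $2$ fibration over $\PP^1$ with $2$-connected fibres has $K^2=2\chi-6$ \cite{Ho2,CP}, and here $2\chi-6=4$.

In genus $3$ we have $LZ=0$, $\Phi Z=2$ and $Z^2=-2$. Thus $Z$ is contracted in $X$, and $L|_Z$ is trivial. Every nonzero subdivisor of $Z$ has square at most $-2$, so $Z$ is $1$-connected. Hence $H^0(L|_Z)$ is spanned by a nowhere vanishing section $\sigma$, and $H^0(2L|_Z)$ by $\sigma^2$. The base point of $|K_S|=|2\Phi+2Z|$ lies on $Z$, so all canonical sections vanish on $Z$.

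Now $h^0(2\Phi+Z)=4$ and $h^0(\Phi+Z)=2$, whence $h^0(Z|_\Phi)\ge2$. So a general $\Phi$ is hyperelliptic, and $Z\cap\Phi$ is a fibre of its hyperelliptic map. The resulting involution of $S$ preserves the numerical class of $Z$, hence $Z$ itself, and so it acts on $L=\sO_S(\Phi+Z)$. Since $\sigma$ is an eigenvector, $\sigma^2$ is invariant. It therefore agrees on $Z\cap\Phi$ with a section of $2L|_\Phi$ pulled back from $\sO_{\PP^1}(2)$. The two glue to a section of $2L$ on $\Phi+Z$, which lifts to $S$ because $h^1(L)=0$. This canonical section does not vanish on $Z$, a contradiction.
\end{proof}

\section{The hyperplane section}\label{section}

Assume in this section that $|K_S|$ has a base point $Q$, and fix a smooth curve $C=\divi(t)$ in $|L|$. Clearly $Q$ is also a base point of $|L|$. The curve $C$ is disjoint from the $(-2)$-curves, so we may regard it as lying in the smooth locus of $X$. By Lemma \ref{hilbert}, $R/tR=R(C,L|_C)$.

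\begin{lemma}\label{curve}
We have $L|_C=2Q$. The ring $R(C,Q)$ is generated by elements $\xi,\eta,\zeta$ of degrees $1,3,5$, of which only $\xi$ vanishes at $Q$. They satisfy a single relation, of degree $15$, in which $\eta^5$ and $\zeta^3$ both occur.
\end{lemma}
\begin{proof}
Write $L|_C=Q+Q'$. Then $h^0(Q+Q')=1$ and $h^0(2Q+2Q')=2$. The latter sections come from $S$, so they vanish at $Q$ and $h^0(Q+2Q')=2$. As $K_C=3Q+3Q'$, Riemann--Roch gives $h^0(2Q+Q')=2$, so they also vanish at $Q'$. If $Q\ne Q'$ we get $h^0(Q+Q')=2$, which is false.

So $Q=Q'$, and $h^0(kQ)=1,2,2,4$ for $k=2,3,4,6$. The Weierstrass semigroup of $Q$ thus contains $3$ and $5$. It is generated by them, since $\langle3,5\rangle$ has four gaps. The description of the ring follows, because $R(C,Q)/(\xi)$ is the semigroup ring $\CC[\eta,\zeta]/(\zeta^3-\eta^5)$.
\end{proof}

Hence $R$ is generated by $t$ together with any lifts
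\[
x,\ y,\ z,\ w,\ u,\ v\qquad\text{of}\qquad \xi^2,\ \xi\eta,\ \xi\zeta,\ \eta^2,\ \eta\zeta,\ \zeta^2,
\]
of respective degrees $1,2,3,3,4,5$. The only common zero of $t$ and $x$ is $Q$. Since $L$ is ample on $X$, \emph{every component of a curve of $|L|$ on $X$ passes through $Q$}.

Trivialize $L$ near $Q$, and scale $\eta,\zeta$ so that $w(Q)=u(Q)=1$. Then $t,y$ are local coordinates at $Q$, $z(Q)=0$ and $v(Q)\neq0$. After adding a multiple of $t$ to $x$, we may assume that $x$ vanishes to order two at $Q$.

\begin{lemma}\label{relations}
The lifts can be chosen so that
\begin{align}
xw&=y^2-ctz-et^4,\label{four}\\
xu&=yz+c^2t^2w+t\,h(t,y,z),\label{five}
\end{align}
where $c,e\in\CC$ and $h$ is a form of weighted degree $4$. The leading terms of $z$ and $x$ at $Q$ are $y-ct$ and $y^2-cty+c^2t^2$.
\end{lemma}
\begin{proof}
We have $xw-y^2\in tR_3$. When this is written in terms of monomials, $tw$ cannot occur, as it would be the only term of order one at $Q$. Absorbing the multiples of $x$ into $xw$ and completing the square in $y$ gives \eqref{four}. In the same way $xu-yz\in tR_4$ does not involve $tu$. Absorbing the multiples of $x$ into $xu$ gives \eqref{five}, with some constant $c'$ in place of $c^2$.

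Let $\ell$ be the linear part of $z$ at $Q$. By the two relations, the quadratic part of $x$ is $y^2-ct\ell=y\ell+c't^2$. So $(y+ct)\ell=y^2-c't^2$, which forces $c'=c^2$ and $\ell=y-ct$.
\end{proof}

The only other information we shall need is that
\begin{equation}\label{six}
xv-z^2\in tR_5 .
\end{equation}

\section{Two families of surfaces}

\subsection{Hypersurfaces of degree $15$}
Let $\xi,t,\eta,\zeta$ be the coordinates of $\PP(1,2,3,5)$. There are $47$ monomials of degree $15$. Let $V\subset\PP^{46}$ be the open set of hypersurfaces which have at worst rational double points and whose equation contains $\eta^5$ and $\zeta^3$. Write $a$ for the coefficient of $t^5\zeta$, and set $V_0=V\cap\{a=0\}$. Both sets are invariant under $\Aut\PP(1,2,3,5)$.

Such a hypersurface contains just one singular point of the ambient space, namely $P=(0:1:0:0)$. Near $P$ it is $U/\pm1$, where $U\subset\CC^3$ is defined by the odd polynomial obtained by setting $t=1$. A normal cover of a rational double point which is \'etale outside the point is smooth or a rational double point. An odd polynomial cannot have multiplicity two. So $U$ is smooth at the origin, and $P$ is a node.

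\begin{example}\label{example}
The surface $X_0$ with equation $\zeta^3=\eta(\eta^4+t^6+\xi^{12})$ belongs to $V_0$. Its singularities are the node $P$ and six points of type $A_2$, given by $\eta=\zeta=t^6+\xi^{12}=0$.
\end{example}

For $X\in V$ the sheaf $\sO_X(2)$ is invertible, and $\omega_X=\sO_X(4)$. Hence $K_X^2=4^2\cdot15/30=8$ and $q=0$, and $H^0(\omega_X)$ has basis $\xi^4,\xi^2t,t^2,\xi\eta$. These sections all vanish at the point $\xi=t=0$ of $X$. We obtain a morphism $V\to M\setminus M_\sF^0$. Let $M_\sE$ be the image of $V$, and $M_{\sE\sF}$ that of $V_0$.

The embedding of $X$ is determined by the class of $\sO_X(1)$, which is one of the finitely many fourth roots of $K_X$ in the divisor class group. So the fibres of $V\to M$ are finite unions of orbits. Therefore $M_\sE$ and $M_{\sE\sF}$ are irreducible, with
\begin{equation}\label{dimensions}
\dim M_\sE=46-11=35,\qquad \dim M_{\sE\sF}=34 .
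\end{equation}

\begin{proposition}\label{czero}
If $c=0$ in Lemma \ref{relations}, then $X$ belongs to $M_\sE$.
\end{proposition}
\begin{proof}
Let $D$ be an irreducible component of $\{x=0\}\subset X$. By \eqref{four}, $y/t^2$ is constant on $D$, equal to a square root of $e$. So $D$ is smooth at $Q$, with local parameter $t$. The functions $z/t^3$, $w/t^3$, $u/t^4$, $v/t^5$ are regular on $D\setminus\{Q\}$. The last three have poles of orders $3,4,5$ at $Q$. The first has at most a simple pole, because the linear part of $z$ is $y$. By \eqref{six}, $(z/t^3)^2$ is a linear combination of $1$ and these four functions, so it cannot have a pole of order exactly two. Hence $z/t^3$ is constant on $D$.

Suppose that $e\ne0$. By \eqref{four} at $Q$, the divisor of $x$ is reduced and has two components, on which $y/t^2$ takes different values. So some $z-\alpha ty-\beta t^3$ vanishes on both, and is divisible by $x$. This is absurd, since $z$ vanishes only to order one at $Q$.

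Thus $e=0$ and $\divi(x)=2D$. After subtracting a multiple of $t^3$ from $z$, both $y$ and $z$ vanish on $D$. In the ring $R(X,D)$, where $t$ has degree $2$, we can therefore write $x=\xi^2$, $y=\xi\eta$, $z=\xi\zeta$. Restriction to $C$ embeds $R(X,D)/(t)$ in $R(C,Q)$, and takes $\xi,\eta,\zeta$ to generators. So it is an isomorphism, and the three-dimensional domain $R(X,D)$ is generated by $\xi,t,\eta,\zeta$. There is a single relation, which reduces modulo $t$ to that of Lemma \ref{curve}. Hence $X=\Proj R(X,D)$ is in $V$.
\end{proof}

\begin{corollary}\label{closed}
The set $M_\sE$ is closed in $M$.
\end{corollary}
\begin{proof}
We claim that $X\in M_\sE$ if and only if $|K_X|$ has a base point and some half-canonical pencil on $X$ has a nonreduced member. Both conditions are closed. If $X\in V$, then $\divi(\xi^2)$ is nonreduced. If $|K_X|$ has a base point and $X\notin M_\sE$, then $c\ne0$ for every choice of $L$. By Lemma \ref{relations} each member of $|L|$ is then smooth or nodal at $Q$. It is reduced, since all its components pass through $Q$.
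\end{proof}

\subsection{Complete intersections of type $(4,9)$}

\begin{proposition}\label{rest}
The set $M\setminus(M_\sF^0\cup M_\sE)$ has dimension at most $34$.
\end{proposition}
\begin{proof}
For a surface $X$ in this set we have $c\neq0$. Rescaling $t$ and adding a multiple of $t^3$ to $z$, we may assume that $c=1$ and $e=0$. Let
\[
A=\CC[t,x,y,z,w]/(xw+tz-y^2),\qquad W=\Proj A\subset\PP(1,1,2,3,3).
\]
The ring $A$ is factorial by Nagata's criterion: $x$ is prime, and $A[1/x]$ is a localization of a polynomial ring.

\smallskip
{\bf Step 1: $X$ is the normalization of a surface $Y\subset W$ defined by some $f\in A_9$.}
The sections $t,x,w$ have no common zero, so $R$ is finite over $A$. By \eqref{five} and \eqref{six}, $u$ and then $v$ lie in the fraction field of the image of $A$. Thus $X\to W$ is finite and birational onto its image $Y$. The ideal of $Y$ is a prime of height one, so it has a single generator $f$. Comparing the leading coefficients of the Hilbert series of $A/(f)$ and $R$ at $s=1$ gives $4\deg f/18=2$. So $\deg f=9$.

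\smallskip
The chart $t=1$ of $W$ is an affine space with coordinates $x,y,w$, on which $z=y^2-xw$. Let $\Pi$ be the plane $x=0$ in this chart.

\smallskip
{\bf Step 2: for some cubic polynomial $p$, with graph $\Gamma=\{w=p(y)\}\subset\Pi$,}
\begin{equation}\label{double}
Y|_\Pi=2\Gamma\quad\text{and}\quad Y\text{ is singular along }\Gamma .
\end{equation}
Take $p(y)=-y^3-h(1,y,y^2)$. By \eqref{five}, $w-p(y)=xg$ for a regular function $g$ on $X\setminus C$. So $Y\cap\Pi\subset\Gamma$, and after scaling $f$ we have $f|_\Pi=(w-p(y))^k$ for some $k\geq0$.

The only point of $Y$ on the line $t=x=y=0$ is the image of $Q$, where $z=0$. So $z^3$ occurs in $f$. Under the substitution $(t,x,y,z,w)=(1,0,y,y^2,0)$ this monomial becomes $y^6$, while all the other monomials of degree $9$ give smaller powers of $y$ or zero. Therefore $k=2$.

Write $f=(w-p(y))^2+xf_1$ in the chart. On $X\setminus C$ we get $f_1=-xg^2$, so $f_1$ vanishes on $\Gamma$. This proves \eqref{double}.

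\smallskip
{\bf Step 3: counting parameters.}
Let $\sY\subset\PP(A_9)$ be the set of surfaces satisfying \eqref{double} for some cubic $p$. Fix $p$, and normalize the equations by $f|_\Pi=(w-p(y))^2$. Two such equations differ by $xf'$, where $f'\in A_8$ vanishes on $\Gamma$. There are $61$ monomials of degree $8$ and $13$ of degree $4$, so $\dim A_8=48$. Vanishing on $\Gamma$ imposes at least $8$ conditions, since
\[
t^8,\quad t^6y,\quad t^4y^2,\quad t^5w,\quad t^3yw,\quad ty^2w,\quad t^2w^2,\quad yw^2
\]
restrict to polynomials in $y$ of degrees $0,1,\dots,7$. As $p$ has four coefficients, $\dim\sY\le 40+4=44$.

Let $G\subset\Aut\PP(1,1,2,3,3)$ be the subgroup preserving the quartic $W$ and the hyperplane $x=0$. Then $\dim G\ge23-12-1=10$. It acts on $\Pi$ by maps $(y,w)\mapsto(\alpha y+\beta,\ \gamma w+p_2(y))$ with $\deg p_2\le2$. These permute the graphs of cubics, so $G$ acts on $\sY$. The surfaces $Y$ of Step 1 have finite stabilizers, and the orbit of $Y$ determines $X$. So $X$ has at most $44-10=34$ moduli.
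\end{proof}

\section{Twisted $1$-forms and the moduli space}

\subsection{A lower bound for the dimension}

\begin{proposition}\label{bound}
Every irreducible component of $M$ has dimension at least $35$.
\end{proposition}
\begin{proof}
Let $X\in M$, and let $\pi\colon\sX\to B$ be as in Section 2. Put $m=m(X)$ and $n=34+m$.

\smallskip
{\bf Step 1: at $0$, the module $\Omega_B$ has $n$ generators and at most $m-1$ relations.}
The fibres of $\pi$ are reduced local complete intersections. So $\sG=\Omega_{\sX/B}\otimes\omega_{\sX/B}$ is flat over $B$, and for a coherent $\sO_B$-module $N$ the extensions of $\sX$ over $\Spec(\sO_B\oplus N)$ are classified by $\Ext^1(\Omega_{\sX/B},\pi^*N)$. Since $B$ is \'etale over the moduli stack, they are also classified by $\Hom(\Omega_B,N)$. As $R^2\pi_*\sG=0$, relative duality gives
\[
\Hom(\Omega_B,N)=\Ext^1(\sG,\omega_{\sX/B}\otimes\pi^*N)=\Hom(R^1\pi_*\sG,N),
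\]
functorially in $N$. This is the usual identification $\Omega_B\cong R^1\pi_*\sG$. By \eqref{tangent} and the theory of cohomology and base change, we get near $0$ an exact sequence
\[
0\to\pi_*\sG\to\sO_B^{\,m}\xrightarrow{\ \phi\ }\sO_B^{\,n}\to\Omega_B\to0,
\]
where $\phi(0)=0$ and the fibre of $\sO_B^{\,m}$ at $0$ is $H^0(\Omega_X\otimes\omega_X)$.

Extend a basis $x_1,x_2$ of $H^0(X,L)$ to $\sX$. The expression
\[
\theta=x_1\,dx_2-x_2\,dx_1
\]
defines a section of $\Omega_{\sX/B}\otimes L^{\otimes2}=\sG$. It is nonzero on $X$, since $x_2/x_1$ is not constant. Thus $\theta$ is part of a basis of $\sO_B^{\,m}$ near $0$, and $\phi(\theta)=0$. So the image of $\phi$ is generated by $m-1$ elements.

\smallskip
{\bf Step 2: as a set, $(B,0)\subset(\CC^n,0)$ is defined by $m-1$ equations.}
Embed the germ $(B,0)$ in its tangent space $\CC^n$, with ideal $J$. The differentials $dg$, $g\in J$, generate the relations in a minimal presentation of $\Omega_B$. By Step 1 and Nakayama's lemma, there are $g_1,\dots,g_{m-1}\in J$ such that
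\begin{equation}\label{dg}
dg\in\sum_i\sO_{\CC^n}\,dg_i+J\,\Omega_{\CC^n}\qquad\text{for all }g\in J .
\end{equation}
Suppose that the zero set of the $g_i$ is larger than $B$. Then it contains a holomorphic arc $\gamma(s)$, with $\gamma(0)=0$, which does not lie in $B$. The pull-back of $J$ generates an ideal $(s^k)$ with $1\le k<\infty$. Choose $g\in J$ with $\gamma^*g$ of order $k$. Then $\gamma^*dg$ has order $k-1$, whereas by \eqref{dg} it has order at least $k$. This is a contradiction.

Hence every component of $(B,0)$ has dimension at least $n-(m-1)=35$.
\end{proof}

\subsection{Deformations of the hypersurfaces}

\begin{proposition}\label{forms}
For $X\in V$, the tangent space $T_0B$ has dimension $35$ if $a\ne0$, and $36$ if $a=0$.
\end{proposition}
\begin{proof}
By \eqref{tangent} we have to compute $m(X)$. Let $\fX$ be the orbifold quotient of the punctured affine cone over $X$ by $\CC^*$. It coincides with $X$ outside $P$, and has the smooth chart $U$ at $P$. There are exact sequences
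\begin{gather*}
0\to\sO_\fX(-11)\to\Omega_\PP(4)|_\fX\to\Omega_\fX(4)\to0,\\
0\to\Omega_\PP(4)|_\fX\to\sO_\fX(3)\oplus\sO_\fX(2)\oplus\sO_\fX(1)\oplus\sO_\fX(-1)\to\sO_\fX(4)\to0 .
\end{gather*}
The sheaf $\sO_\fX(-11)$ has no $H^0$ and no $H^1$. So $H^0(\Omega_\fX(4))$ is the space of polynomial $1$-forms of degree $4$ killed by the Euler vector field. A basis is
\[
\theta_1=\xi(\xi\,dt-2t\,d\xi),\qquad \theta_2=\xi\,d\eta-3\eta\,d\xi .
\]

It remains to see which of these forms are K\"ahler differentials at $P$. The module $\Omega_{X,P}$ is torsion free, as for any normal hypersurface singularity, so it embeds in the module of invariant $1$-forms on $U$. Choose odd local coordinates $s_1,s_2$ on $U$. The image is generated by $d(s_1^2)$, $d(s_1s_2)$, $d(s_2^2)$. The quotient is generated by $s_1ds_2-s_2ds_1$ and is killed by $s_1^2,s_1s_2,s_2^2$. Hence an invariant form $\vartheta$ lies in $\Omega_{X,P}$ if and only if $d\vartheta$ vanishes at the origin of $U$.

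For $t=1$ we have $d\theta_1=0$ and $d\theta_2=4\,d\xi\wedge d\eta$. The tangent plane of $U$ at the origin has an equation $a\zeta+a'\eta+a''\xi=0$, and $d\xi\wedge d\eta$ vanishes on it exactly when $a=0$. So $m(X)=1$ if $a\ne0$, and $m(X)=2$ if $a=0$.
\end{proof}

\begin{lemma}\label{meet}
The surface $X_0$ of Example \ref{example} belongs to $M_\sF$.
\end{lemma}
\begin{proof}
In $\PP(1,1,1,3)$, with coordinates $r,t,x,w$, consider the smooth K3 surface
\[
\Sigma:\quad w^2-r^3w+t^6+x^6=0 .
\]
The class $H$ of $\sO_\Sigma(1)$ has $H^2=2$, and $t=x=0$ consists of the two points $o=(1:0:0:0)$ and $o'=(1:0:0:1)$. The divisor of $w$ consists of six smooth curves. These and the smooth curve $x=0$ meet one another only at $o$, with seven distinct tangents.

Blow up $o$, with exceptional curve $E$. Let $\Delta_s$ be the sum of the strict transform of $\{w=0\}$ and the total transform of $\{x=sr\}$. Its class is $2(2H-3E)$. The curve $\Delta_0$ has only nodes, hence so has $\Delta_s$ for small $s\in\CC$. The double covers $\rho\colon S_s\to\operatorname{Bl}_o\Sigma$ branched along $\Delta_s$ form a flat family of nodal surfaces, with
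\[
K_{S_s}=\rho^*(E+2H-3E)=2\rho^*(H-E).
\]
The pencil $|H-E|$ has $o'$ as its only base point. So $K_{S_s}$ is nef and big, and the canonical models of the $S_s$ form a flat family.

In the chart $x=1$, the surface $S_0$ is obtained by adjoining $\eta=\sqrt w$. Setting $\zeta=r\eta$ turns the equation of $\Sigma$ into $\zeta^3=\eta(\eta^4+t^6+1)$. So the canonical model of $S_0$ is $X_0$, and the whole family lies in $M$.

Any base point of $|K_{S_s}|$ lies over $o'$. For $s\neq0$ we have $o'\notin E\cup\Delta_s$. So the canonical divisor formed by $\rho^*E$ and the ramification divisor misses $\rho^{-1}(o')$, and $|K_{S_s}|$ is free.
\end{proof}

\subsection{The moduli space}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{free}, \eqref{dimensions} and Corollary \ref{closed}, the sets $M_\sF$ and $M_\sE$ are closed and irreducible of dimension $35$. The canonical system is free on the dense open subset $M_\sF^0$ of $M_\sF$, and has a base point everywhere on $M_\sE$. In particular the two sets are distinct. The complement of their union has dimension at most $34$ by Proposition \ref{rest}. Being open, it is empty by Proposition \ref{bound}. So $M_\sF$ and $M_\sE$ are the irreducible components of $M$.

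Let $X\in V$ with $a\ne0$. By Propositions \ref{bound} and \ref{forms}, its Kuranishi space is smooth. So $X$ lies on only one component of $M$. This shows that $M_\sF\cap M_\sE\subset M_{\sE\sF}$.

By Lemma \ref{meet}, $X_0$ lies on both components. Its Kuranishi space thus contains two germs of dimension $35$, one over $M_\sF$ and one over $M_\sE$. By Proposition \ref{forms} they lie in $\CC^{36}$, so their intersection has dimension at least $34$. The closed set $M_\sF\cap M_\sE$ therefore has dimension at least $34$, and it is contained in $M_{\sE\sF}$, which is irreducible of dimension $34$. Hence $M_\sF\cap M_\sE=M_{\sE\sF}$.
\end{proof}

\begin{remark}
The nonreducedness noted in \cite{CLP} also follows. Every $X\in V$ has the node $P$, and carries the two forms $\theta_1,\theta_2$ on its smooth locus. By duality and \cite{BW}, $h^2(T_S)=h^2(T_X)\ge2$, so $h^1(T_S)\ge36$. The Kuranishi space of the minimal model $S$ has dimension $35$, so it is singular at all points over $M_\sE$, and hence nonreduced there. Weighted hypersurfaces with this behaviour were found by Catanese in \cite{Ca1}.
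\end{remark}

\end{document}
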